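\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\MS}{\overline{\rm MS}}
\newcommand{\eps}{\epsilon}
\newcommand{\as}{\alpha_s}

\begin{document}

\title{BREAKUP OF HADRON MASSES\\ TO ALL ORDERS IN THE QCD COUPLING}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quark and gluon energies in a hadron contain finite anomalous terms, which depend on how the energy-momentum tensor is subtracted. They are known to four loops in the $\MS$ scheme, and to one loop in a recently proposed family of minimal schemes. We obtain them in closed form, to all orders, flavor by flavor, and throughout that family. In the $\MS$ scheme they are given by the twist-two renormalization constants evaluated at dimension $d=0$. The formula reproduces the four-loop result and gives the flavor non-singlet terms at five loops. We also solve the problem for a hamiltonian built from the three physical components of the color fields, for which $d=1$ and $d=2$ enter as well. The resulting mass separation contains Ji's as a special case and is applied to the nucleon and the pion.
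\end{abstract}

\maketitle

\section{Introduction}

How much of a hadron's mass resides in its quarks, and how much in the gluon field? Ji gave an answer by splitting the QCD energy-momentum tensor into traceless and trace parts and renormalizing the two separately~\cite{Ji}. The mass becomes a sum of quark energy, gluon energy, quark mass and trace anomaly terms. All four are fixed by the quark momentum fraction and the sigma term.

Later work asked for the full energy $T^{00}$ of each kind of constituent~\cite{Lorce,MPR}. This requires the separate traces of the renormalized quark and gluon tensors, and taking a trace does not commute with minimal subtraction. Hatta, Rajan and Tanaka found the $\MS$ traces at two loops by demanding that poles cancel order by order~\cite{HRT}. Tanaka showed that the procedure works at any order and carried it to three loops~\cite{Tanaka}. Ahmed, Chen and Czakon reached four loops~\cite{ACC}. These results, all for the sum over flavors, underlie the NNLO mass decompositions of Ref.~\cite{Tanaka2}. The same operators have now been measured on the lattice~\cite{Bollweg}.

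The separate traces depend on conventions, and so does the presence of an anomalous term in the hamiltonian~\cite{MPR,JLS,Beissner}. Yang recently organized the conventions by a factor $c(\eps)$ multiplying the scalar counterterms~\cite{Yang}. He found the quark trace at one loop when $c$ is linear in $\eps$, and showed that for $c=4/d$ its anomalous part vanishes to all orders.

Our purpose is to replace these fixed-order results by exact ones. The main result is Eq.~(\ref{master}), which gives the trace of each quark tensor, to all orders, for any $c(\eps)$. In the $\MS$ scheme it reduces to the three quadratures in Eq.~(\ref{main}). In the chiral limit it covers every mass-independent definition of the quark trace. The same method gives the squares of the three-component fields ${\bf E}$ and ${\bf B}$, and with them the exact anomalous term in the hamiltonian written with three-vectors. Here ``exact'' means to all orders in the renormalization of the operators. Their hadron matrix elements remain non-perturbative inputs.

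Section~II derives the operator identities and checks them against the known coefficients. Section~III turns them into a separation of hadron masses, and Section~IV comments on what remains open.

\section{Renormalization of the Quark and Gluon Tensors}

We work in $d=4-2\eps$ dimensions with $n_f$ flavors and write $a_s=\as/4\pi$. A subscript $0$ marks a bare operator, and brackets an $\MS$ one. The energy-momentum tensor is
\begin{equation}
T^{\mu\nu}=\sum_f T_{f0}^{\mu\nu}+G_0^{\mu\nu}+\tfrac14 g^{\mu\nu}F_0^2\;,
\label{T}
\end{equation}
where
\begin{equation}
T_f^{\mu\nu}=\bar\psi_f\gamma^{(\mu}i\overleftrightarrow D^{\nu)}\psi_f\;,\qquad
G^{\mu\nu}=-F^{a\mu\alpha}F^{a\nu}{}_{\alpha}\;,
\end{equation}
and $\overleftrightarrow D=(\overrightarrow D-\overleftarrow D)/2$. Operator equations are understood modulo the unit operator, BRST-exact operators, and operators that vanish by the equations of motion. None of these contributes to connected physical matrix elements. The traces of $T_{f0}$ and $G_0$ are then $S_f=m_f\bar\psi_f\psi_f$ and $-F_0^2$. We put $S=\sum_fS_f$ and
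\begin{equation}
\frac{d\ln\as}{d\ln\mu^2}=-\eps-\omega\;,\qquad \omega=\beta_0a_s+\dots\;,\qquad
\gamma_m=-\frac{d\ln m}{d\ln\mu}=6C_Fa_s+\dots\;,
\end{equation}
with $\beta_0=\frac{11}{3}C_A-\frac23n_f$. A \emph{pure pole} is a series in $\as$ whose coefficients are polynomials in $1/\eps$ with no constant term.

We take three facts from the literature. First, minimal subtraction adds to a gauge-invariant operator pure poles times gauge-invariant operators of the same dimension and symmetry. It is linear over $d$-independent coefficients~\cite{JL,Collins}. Second, $T^{\mu\nu}$ and $S_f$ are finite~\cite{CDJ}. Third, with $F^2\equiv[F^{a\alpha\beta}F^a_{\alpha\beta}]$, one has~\cite{CDJ,KZ}
\begin{equation}
F_0^2=F^2-\frac{2}{\eps}A\;,\qquad A\equiv-\frac{\omega}{2}F^2+\gamma_mS\;.
\label{F0}
\end{equation}
The trace of Eq.~(\ref{T}) is therefore $\Theta-\frac{\eps}{2}F^2$, where $\Theta\equiv S+A$ and $A$ is the anomaly.

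Two elementary remarks will be used repeatedly. If a finite operator is expanded in a basis of renormalized operators, its coefficients have no poles. Otherwise, at the lowest order containing a pole, the leading residues would give a linear relation among the basis operators at tree level. Next, let $\{\cdots\}_0$ denote the coefficient of $\eps^0$, and let $\Phi(\eps)=\sum_{k\ge0}\Phi^{(k)}\eps^{-k}$ have finitely many terms at each order in $\as$. The geometric series gives
\begin{equation}
\left\{\frac{\Phi(\eps)}{1-\eps/\eps_p}\right\}_0=\sum_{k\ge0}\Phi^{(k)}\eps_p^{-k}=\Phi(\eps_p)\;.
\label{rule}
\end{equation}
When $\Phi$ is an operator, $\Phi(\eps_p)$ means that $\eps_p$ is substituted in its coefficients in the renormalized basis. No field theory at that dimension is involved.

\subsection{The Traceless Parts}

Let $\bar T_{f0}$ and $\bar T_{g0}$ be the $d$-dimensionally traceless parts of $T_{f0}$ and $G_0$. These twist-two operators obey
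\begin{equation}
[\bar T_i]=\sum_jZ_{ij}\bar T_{j0}\;,\qquad
\frac{d[\bar T_i]}{d\ln\mu^2}=-\sum_j\gamma_{ij}[\bar T_j]\;,
\end{equation}
where $\gamma$ is the anomalous dimension matrix of the momentum fractions. Flavor symmetry gives
\begin{equation}
Z_{ff'}=Z_{ns}\delta_{ff'}+\frac{Z_{qq}-Z_{ns}}{n_f}\;,\qquad Z_{fg}=\frac{Z_{qg}}{n_f}\;,
\end{equation}
where $q$ denotes the flavor sum. Since $T^{\mu\nu}$ is finite, $Z_{gq}=1-Z_{qq}$ and $Z_{gg}=1-Z_{qg}$.

Bare operators do not depend on $\mu$, so $(\eps+\omega)\,\as\,\partial Z/\partial\as=\gamma Z$~\cite{tHooft}. Define
\begin{equation}
Z_s=Z_{qq}-Z_{qg}\;,\qquad\gamma_s=\gamma_{qq}-\gamma_{qg}\;,\qquad
d\lambda=\frac{d\alpha}{\alpha\,(\eps+\omega(\alpha))}\;.
\end{equation}
The equations decouple into $dZ_{ns}=\gamma_{ns}Z_{ns}\,d\lambda$, $dZ_s=\gamma_sZ_s\,d\lambda$ and $dZ_{qg}=(\gamma_sZ_{qg}+\gamma_{qg})\,d\lambda$. Their solution is
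\begin{equation}
Z_{ns}=\exp\int_0^{\as}\!\gamma_{ns}\,d\lambda\;,\qquad
Z_s=\exp\int_0^{\as}\!\gamma_s\,d\lambda\;,\qquad
Z_{qg}=Z_s\int_0^{\as}\frac{\gamma_{qg}}{Z_s}\,d\lambda\;.
\label{quad}
\end{equation}
The argument of a $Z$ will always be the value of $\eps$.

\subsection{The Trace Parts}

Following Ref.~\cite{Yang}, we define a family of renormalized quark tensors,
\begin{equation}
T_f^{\mu\nu}(c)=\sum_{f'}Z_{ff'}T_{f'0}^{\mu\nu}+Z_{fg}G_0^{\mu\nu}+c(\eps)\,g^{\mu\nu}C_f\;.
\label{scheme}
\end{equation}
Here $c(\eps)$ is a power series with $c(0)=1$, and $C_f$ is a pure-pole combination of $F_0^2$ and the $S_{f'}$, chosen to make the sum finite. The traceless projection removes the last term, which is why the $Z$'s are those of Eq.~(\ref{quad}). The gluon tensor is $T-\sum_fT_f(c)$. The choice $c=1$ is the ordinary $\MS$ scheme. In that case the gluon tensor equals $[G]+\frac14gF^2$, because $[T]=T$.

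Call the trace of Eq.~(\ref{scheme}) $\Theta_f$. Using Eq.~(\ref{F0}), we have
\begin{equation}
\Theta_f=\Phi_f(\eps)+d\,c(\eps)\,C_f\;,
\label{trace}
\end{equation}
with
\begin{equation}
\Phi_f(\eps)=Z_{ns}\Big(S_f-\frac{S}{n_f}\Big)
+\frac1{n_f}\Big[Z_{qq}S-Z_{qg}\Big(F^2-\frac2\eps A\Big)\Big]\;.
\label{Phi}
\end{equation}
Now multiply Eq.~(\ref{trace}) by
\begin{equation}
w(\eps)=\frac{4}{d\,c(\eps)}=1+\sum_{k\ge1}w_k\eps^k\;,
\end{equation}
and expand everything in $F^2$ and the $S_{f'}$. The left side is finite, so it has no negative powers of $\eps$. The last term becomes $4C_f$, which by Eq.~(\ref{F0}) is still a pure pole in this basis. The negative powers of $\eps$ thus determine $C_f$. The coefficient of $\eps^0$ does not contain $C_f$, and it gives the trace at $d=4$:
\begin{equation}
\Theta_f=\{w(\eps)\,\Phi_f(\eps)\}_0=S_f+\sum_{k\ge1}w_k\Phi_f^{(k)}\;.
\label{master}
\end{equation}
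This holds to all orders and in every scheme of the family. The gluon trace is $\Theta-\Theta_q$, where $\Theta_q=\sum_f\Theta_f$. Whenever $w$ is a sum of simple fractions, Eq.~(\ref{rule}) performs the sum over $k$. Three cases are of interest.

(i) For $c=4/d$ we have $w=1$ and $\Theta_f=S_f$. This is the assignment that leads to Ji's separation~\cite{Ji,Yang}.

(ii) For $c=1$ we have $w=1/(1-\eps/2)$, and hence $\Theta_f=\Phi_f(2)$. That is,
\begin{equation}
\Theta_f^{\MS}=Z_{ns}(2)\Big(S_f-\frac{S}{n_f}\Big)
+\frac1{n_f}\Big[Z_s(2)\,S+Z_{qg}(2)\,\big(\Theta-F^2\big)\Big]\;.
\label{main}
\end{equation}
The $\MS$ traces are the twist-two renormalization constants at $\eps=2$, which is $d=0$. In this case the right side of Eq.~(\ref{trace}) has no positive powers of $\eps$. The coefficients of $\Theta_f$ are then independent of $\eps$, and Eq.~(\ref{main}) holds before the limit $\eps\to0$ is taken. The flavor sum of Eq.~(\ref{main}) can also be obtained by setting $D=0$ in the consistency conditions, Eq.~(2.26), of Ref.~\cite{ACC}. There those conditions were solved order by order.

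(iii) For $c=1+c_0\eps/2$, partial fractions give
\begin{equation}
\Theta_f=\frac{\Phi_f(2)+c_0\,\Phi_f(-2/c_0)}{1+c_0}\;,
\label{c0}
\end{equation}
with $c_0=0$ and $c_0=-1$ understood as limits. In the chiral limit the first order is $\Theta_q=\frac13(1-c_0)n_fa_sF^2$, as found in Ref.~\cite{Yang}. Equation~(\ref{c0}) supplies all higher orders. For example, at $c_0=1$ the series starts with $\frac1{36}n_f(8C_F+11C_A)a_s^2F^2$.

The family is complete in the following sense. In the chiral limit, a general mass-independent scheme has $\Theta_q=\xi(\as)F^2$, with $\xi$ an arbitrary series vanishing at $\as=0$~\cite{MPR,ACC}. \emph{Every such $\xi$ arises from exactly one formal series $c(\eps)$.}

To prove this, note that $\sum_f\Phi_f=-Z_{qg}(1+\omega/\eps)F^2$ in this limit. The coefficient of $\eps^{-k}$ starts at order $a_s^k$, and that term involves only the one-loop functions
\begin{equation}
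\gamma_{qg}=-\tfrac23n_fa_s\;,\qquad \gamma_s=r\beta_0a_s\;,\qquad r=\frac{32+6n_f}{99-6n_f}\;,
\end{equation}
where we have put $N_c=3$. With these functions Eq.~(\ref{quad}) gives
\begin{equation}
-Z_{qg}\Big(1+\frac\omega\eps\Big)=\frac{2n_f}{3r\beta_0}\Big[(1+z)^{r+1}-(1+z)\Big]\;,\qquad z=\frac{\beta_0a_s}{\eps}\;.
\end{equation}
The denominator of $r$ is divisible by 3 and its numerator is not, so $r$ is never an integer. Every positive power of $z$ therefore has a non-zero coefficient. Equation~(\ref{master}) is then a triangular, invertible map from the $w_k$ to the Taylor coefficients of $\xi$, which proves the statement.

\subsection{Explicit Coefficients}

In this subsection all $Z$'s are taken at $\eps=2$. Let a subscript $n$ denote the coefficient of $\as^n$. The differential equations for $Z_{ns}$ and $Z_s$ become
\begin{equation}
2n\,Z_n=\sum_{k=1}^n\big(\gamma_k-(n-k)\,\omega_k\big)Z_{n-k}\;,\qquad Z_0=1\;.
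\label{rec}
\end{equation}
For $Z_{qg}$ one uses $\gamma=\gamma_s$ and $Z_0=0$, and adds $\gamma_{qg,n}$ on the right. The flavor sum of Eq.~(\ref{main}) reads
\begin{equation}
\Theta_q=\big[Z_s+(1+\gamma_m)Z_{qg}\big]S-\Big(1+\frac\omega2\Big)Z_{qg}F^2\;.
\label{sum}
\end{equation}

The two-loop anomalous dimensions are~\cite{Larin}
\begin{align}
\gamma_{ns}&=\tfrac83C_Fa_s+\tfrac1{27}C_F\,(376C_A-112C_F-64n_f)\,a_s^2\;,\nonumber\\
\gamma_{qq}&=\gamma_{ns}-\tfrac{40}{27}C_Fn_fa_s^2\;,\nonumber\\
\gamma_{qg}&=-\tfrac23n_fa_s-\tfrac1{27}n_f\,(35C_A+74C_F)\,a_s^2\;.
\end{align}
Inserting them, we find
\begin{align}
\Theta_f={}&\Big[1+\tfrac43C_Fa_s+\tfrac1{27}C_F(61C_A-4C_F-10n_f)a_s^2\Big]S_f
-\tfrac{58}{27}C_Fa_s^2\,S\nonumber\\
&+\Big[\tfrac13a_s+\big(\tfrac{17}{27}C_A+\tfrac{49}{54}C_F\big)a_s^2\Big]F^2+O(a_s^3)\;.
\end{align}
The sum over $f$ is the result of Ref.~\cite{HRT}.

For higher orders we set $n_f=3$. The published inputs are~\cite{beta,Moch,Herzog}
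\begin{align}
\omega&=0.716197\as+0.405285\as^2+0.324447\as^3+0.484842\as^4\;,\nonumber\\
\gamma_m&=0.636620\as+0.768352\as^2+0.801141\as^3+0.908805\as^4\;,\nonumber\\
\gamma_{qq}&=0.282942\as\,(1+0.736828\as+0.517255\as^2+0.756972\as^3)\;,\nonumber\\
\gamma_{qg}&=-0.159155\as\,(1+0.900404\as+0.012215\as^2-0.055970\as^3)\;,\nonumber\\
\gamma_{ns}&=0.282942\as\,(1+0.8695\as+0.7980\as^2+0.9258\as^3+1.781\as^4)\;.
\end{align}
Equation~(\ref{rec}) gives
\begin{align}
Z_{ns}&=1+0.1415\as+0.0462\as^2+0.0250\as^3+0.0219\as^4+0.0372\as^5\;,\nonumber\\
Z_s&=1+0.221049\as+0.072799\as^2+0.010730\as^3+0.014328\as^4\nonumber\\
&\qquad+\big(\tfrac1{10}\gamma_{s,5}-0.0142\big)\as^5\;,\nonumber\\
Z_{qg}&=-0.079578\as-0.030373\as^2+0.005399\as^3+0.003456\as^4\nonumber\\
&\qquad+\big(\tfrac1{10}\gamma_{qg,5}+0.0024\big)\as^5\;.
\label{num}
\end{align}
The first line is a complete five-loop result. The other two contain the five-loop singlet anomalous dimensions, which to our knowledge have not been calculated. Substitution in Eq.~(\ref{sum}) yields
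\begin{align}
\Theta_q={}&(1+0.141471\as-0.008235\as^2-0.064351\as^3-0.065869\as^4)\,S\nonumber\\
&+(0.079578\as+0.058870\as^2+0.021604\as^3+0.013675\as^4)\,F^2\;.
\end{align}
All eight coefficients agree with Eq.~(4.2) of Ref.~\cite{ACC}.

At large $n_f$ the whole non-singlet series can be written down. With $u=\beta_0a_s$ held fixed, the second moment of Gracey's result~\cite{Gracey} is
\begin{equation}
\gamma_{ns}=\frac{8C_Fa_s\,h(u)}{3+u}\;,\qquad
h(u)=\frac{\Gamma(4+2u)}{6\,\Gamma(1-u)\,\Gamma(1+u)\,\Gamma^2(2+u)}\;.
\end{equation}
Therefore
\begin{equation}
Z_{ns}=1+\frac{8C_F}{\beta_0}\int_0^u\frac{h(v)\,dv}{(2+v)(3+v)}+O(1/\beta_0^2)\;.
\end{equation}
A zero of $h$ cancels the pole at $v=-2$, so the nearest singularity is at $v=-5/2$. At this order in $1/\beta_0$ the series converges for $|u|<5/2$.

\subsection{The Color Electric and Magnetic Fields}

In the operators considered so far, ${\bf E}^2$ means $G^{00}$, which is summed over $d-1$ spatial directions before subtraction. One may instead subtract each square $E_i^2$ and $B_i^2$ and then sum over $i=1,2,3$. We denote these sums by ${\bf E}^2_{(3)}$ and ${\bf B}^2_{(3)}$, and we use $c=1$ throughout this subsection.

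The squares are components of $R^{\mu\nu\rho\sigma}$, defined as $F^{a\mu\nu}F^{a\rho\sigma}$ with its totally antisymmetric part removed. For instance, $E_1^2=R^{0101}$ and $B_3^2=R^{1212}$. This tensor has the symmetries of the Riemann tensor. For a symmetric $Y$, write
\begin{equation}
(g\wedge Y)^{\mu\nu\rho\sigma}=g^{\mu\rho}Y^{\nu\sigma}+g^{\nu\sigma}Y^{\mu\rho}-g^{\mu\sigma}Y^{\nu\rho}-g^{\nu\rho}Y^{\mu\sigma}\;.
\end{equation}
Since $g_{\nu\sigma}R_0^{\mu\nu\rho\sigma}=-G_0^{\mu\rho}$, the Weyl decomposition is
\begin{equation}
R_0=W_0+g\wedge Y_0\;,\qquad
Y_0=-\frac{G_0+\frac12gF_0^2}{d-2}+\frac{gF_0^2}{2(d-1)}\;,
\label{weyl}
\end{equation}
where $W_0$ is traceless in every pair of indices.

A dimension-four quark bilinear with four free indices and no explicit metric has at least three of them antisymmetrized. It therefore has no part with Riemann symmetry. Every counterterm other than $R_0$ itself must then contain a metric, so that
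\begin{equation}
[R]=Z_WR_0+g\wedge P=Z_WW_0+g\wedge Y\;,\qquad Y=Z_WY_0+P\;.
\end{equation}
Here $P$ is a pure-pole combination of $T_{f0}$, $G_0$, $gF_0^2$ and $gS_f$. The Weyl projector is regular at $d=4$, so $Z_WW_0$ and $Y$ are separately finite.

It follows that $Z_W=\exp\int_0^{\as}\gamma_W\,d\lambda$, with $\gamma_W$ the anomalous dimension of $W$. Among the components of $W$ is the symmetric, transverse-traceless part of $F^{+i}F^{+j}$. Hence $\gamma_W$ is the second moment of the kernel for linearly polarized gluons~\cite{transv},
\begin{equation}
\gamma_W=(6C_A-\beta_0)\,a_s+O(a_s^2)\;.
\end{equation}

Now expand $Y$ in the basis $[T_f]$, $[G]$, $gF^2$, $gS_f$. The bare operators are obtained from this basis by a matrix of the form one plus a pure pole. So $P$ remains a pure pole, and $Y=\{Z_WY_0\}_0$ at $d=4$. Since $d-2=2(1-\eps)$ and $d-1=3(1-2\eps/3)$, Eq.~(\ref{rule}) gives
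\begin{equation}
Y=-\tfrac12\,Z_W\big(G_0+\tfrac12gF_0^2\big)\Big|_{\eps=1}
+\tfrac16\,g\,Z_WF_0^2\Big|_{\eps=3/2}\;.
\label{Y}
\end{equation}

The second term is known from Eq.~(\ref{F0}). For the first, put $O_q=\sum_fT_f$ and $O_g=G$. The traces of $[O_q]$ and $[O_g]$ are
\begin{equation}
\theta_q=\Theta_q\;,\qquad\theta_g=\Theta-\Theta_q-F^2\;.
\end{equation}
The second of these follows from $[G]=T-[O_q]-\frac14gF^2$, and both have $\eps$-independent coefficients. Inverting the twist-two mixing, we have
\begin{equation}
G_0+\tfrac12gF_0^2=\sum_{j=q,g}(Z^{-1})_{gj}\Big([O_j]-\frac gd\,\theta_j\Big)+\Big(\frac12-\frac1d\Big)gF_0^2\;.
\end{equation}
At $\eps=1$ the last term vanishes and the parenthesis in the sum is $[O_j]-\frac12g\theta_j$. In four dimensions this operator equals $[\bar T_j]-\frac14g\theta_j$. Thus
\begin{equation}
Y=-\tfrac12\sum_jV_j[\bar T_j]+g\,s\;,\qquad
s=\tfrac18\sum_jV_j\theta_j+\tfrac16Z_W(\tfrac32)\big(F^2-\tfrac43A\big)\;,
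\end{equation}
where $V_j=Z_W(Z^{-1})_{gj}$ at $\eps=1$. The singlet matrix has determinant $Z_s$, so
\begin{equation}
V_q=\frac{Z_W\,(Z_{qq}-1)}{Z_s}\bigg|_{\eps=1}\;,\qquad
V_g=\frac{Z_WZ_{qq}}{Z_s}\bigg|_{\eps=1}\;.
\end{equation}

The Weyl part is traceless and drops out of the sums over three directions. The remaining components are $(g\wedge Y)^{0i0i}=Y^{ii}-Y^{00}$ and $(g\wedge Y)^{ijij}=-Y^{ii}-Y^{jj}$. Summing them, we obtain to all orders
\begin{align}
\tfrac12\big({\bf E}^2+{\bf B}^2\big)_{(3)}&=V_q[\bar T_q^{00}]+V_g[\bar T_g^{00}]\;,\nonumber\\
2\big({\bf B}^2-{\bf E}^2\big)_{(3)}&=3V_q\theta_q+3V_g\theta_g+4Z_W(\tfrac32)\big(F^2-\tfrac43A\big)\;.
\label{EB}
\end{align}
The three-component energy density has no scalar part, but it contains a finite admixture of the quark operator.

At one loop $V_q=\frac83C_Fa_s$ and $V_g=1+\frac73C_Aa_s$, and the second line becomes
\begin{equation}
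2\big({\bf B}^2-{\bf E}^2\big)_{(3)}=\big(1+\tfrac72C_Aa_s\big)F^2-10\,C_Fa_sS\;.
\end{equation}
All $n_f$ dependence has cancelled. This is a check, because at this order quark loops only correct the external gluon legs and treat all components alike.

\section{Breakup of the Hadron Masses}

The last section expressed each quark and gluon term of the hamiltonian through the twist-two operators, the mass operators $S_f$, and the total trace $\Theta$. The coefficients are integrals of anomalous dimensions. It remains to take matrix elements.

\subsection{Matrix Elements}

Let $\langle O\rangle$ be the vacuum-subtracted expectation value of $\int d^3x\,O$ in a hadron of mass $M$ at rest. Lorentz symmetry gives~\cite{Ji}
\begin{equation}
\langle T^{00}\rangle=\langle\Theta\rangle=M\;,\qquad
\langle[\bar T_i^{00}]\rangle=\tfrac34x_iM\;,
\end{equation}
where $x_i$ is the spin-averaged momentum fraction of constituent $i$. We define $\sigma_f=\langle S_f\rangle$ and $\sigma=\sum_f\sigma_f$. Ji's two parameters are $a=x_q$ and $b=(1+\gamma_m)\sigma/M$. The definition of $A$ fixes the remaining scalar,
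\begin{equation}
{\cal F}\equiv\langle F^2\rangle=-\frac2\omega\big[M-(1+\gamma_m)\sigma\big]\;.
\end{equation}
Hence $t_f\equiv\langle\Theta_f\rangle$ is a known combination of $M$ and the sigma terms in every scheme of Eq.~(\ref{scheme}). In the $\MS$ scheme,
\begin{equation}
t_f=Z_{ns}(2)\Big(\sigma_f-\frac{\sigma}{n_f}\Big)+\frac1{n_f}\Big[Z_s(2)\,\sigma+Z_{qg}(2)\,(M-{\cal F})\Big]\;.
\label{tf}
\end{equation}
The twist-four gravitational form factor of flavor $f$ follows as $\bar C_f(0)=\frac14(t_f/M-x_f)$.

\subsection{Separation of the Mass}

Each tensor satisfies $T_i^{00}=[\bar T_i^{00}]+\frac14\Theta_i$. Removing the mass term from each quark energy, we arrive at
\begin{equation}
M=\sum_f(K_f+\sigma_f)+U_g\;,
\label{mass}
\end{equation}
with
\begin{equation}
K_f=\tfrac34x_fM+\tfrac14t_f-\sigma_f\;,\qquad
U_g=\tfrac34x_gM+\tfrac14(M-t_q)\;.
\label{KU}
\end{equation}
This form of the sum rule is that of Ref.~\cite{MPR}. With Eq.~(\ref{master}), each of its terms is now known to all orders, for each flavor and each $c(\eps)$.

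For $c=4/d$ we have $t_f=\sigma_f$. Then $\sum_fK_f$ is Ji's quark energy, and $U_g$ is his gluon energy plus the anomalous energy $\frac14(M-\sigma)$. In the original formula the part $\frac14\gamma_m\sigma$ of the latter is counted with the mass term.

For $c=1$, $K_f$ is the matrix element of $[\psi_f^\dagger(-i\boldsymbol\alpha\cdot{\bf D})\psi_f]$ and $U_g$ is that of $\frac12[{\bf E}^2+{\bf B}^2]$. All sums run over $d-1$ directions, and no anomalous term is left over. The electric and magnetic energies are
\begin{equation}
U_E=\tfrac12U_g-\tfrac18{\cal F}\;,\qquad U_B=\tfrac12U_g+\tfrac18{\cal F}\;.
\end{equation}

Finally, let all vectors in the hamiltonian have three components, each subtracted in the $\MS$ scheme. The quark energy is then $\sum_{i=1}^3[T_f^{ii}]=[T_f^{00}]-\Theta_f$, and the gluon energy is given by Eq.~(\ref{EB}). Their matrix elements are
\begin{equation}
K_f^{(3)}=\tfrac34(x_fM-t_f)\;,\qquad
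U_g^{(3)}=\tfrac34M\,\frac{Z_W}{Z_s}\big(Z_{qq}-x_q\big)\bigg|_{\eps=1}\;,
\end{equation}
with $t_f$ from Eq.~(\ref{tf}). Together with $\sigma$, they fall short of $M$ by
\begin{equation}
M_a^{(3)}=\tfrac14(M-\sigma)+\tfrac34(t_q-\sigma)+\big(\tfrac34x_gM-U_g^{(3)}\big)\;.
\label{Ma3}
\end{equation}
This is the exact anomalous energy of the three-vector hamiltonian. The first term is Ji's. The second is of the same order in the coupling, because ${\cal F}\sim1/\as$. The third starts as $-a_sM(\frac74C_Ax_g+2C_Fx_q)$.

As $\mu\to\infty$, Eq.~(\ref{tf}) gives $t_q-\sigma\to-2n_f(M-\sigma)/(3\beta_0)$, and therefore
\begin{equation}
M_a^{(3)}\to\frac14\Big(1-\frac{2n_f}{\beta_0}\Big)(M-\sigma)\;.
\end{equation}
For $n_f=3$, three readings of the same canonical hamiltonian thus leave different remainders. Subtracting traceless operators leaves $\frac14(M-\sigma)$. Subtracting $(d-1)$-dimensional sums leaves zero. Subtracting individual components leaves Eq.~(\ref{Ma3}), which tends to $\frac1{12}(M-\sigma)$.

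\subsection{The Nucleon and the Pion}

Differences between flavors involve only $Z_{ns}$. In any hadron, the $\MS$ energies satisfy
\begin{equation}
K_f-K_{f'}=\tfrac34(x_f-x_{f'})M-\big(1-\tfrac14Z_{ns}(2)\big)(\sigma_f-\sigma_{f'})\;.
\end{equation}
By Eq.~(\ref{num}), this relation is known through five loops.

To show the size of the terms we take $n_f=3$ and $\as=0.30$, corresponding to $\mu\simeq2$~GeV. We keep the known terms of each series and leave $1/\omega$ unexpanded. Then $Z_{ns}=1.0475$, $Z_s=1.0733$, $Z_{qg}=-0.0264$, $\omega=0.2640$ and $\gamma_m=0.2891$. Equation~(\ref{tf}) becomes
\begin{equation}
t_f=1.048\,\sigma_f+0.095\,\sigma-0.076\,M\;.
\end{equation}

For the nucleon we use $\sigma=0.092M$, as in Ref.~\cite{ACC}, which gives $t_q=-98$~MeV. The energy of each light flavor lies about 15~MeV below its value in Ji's separation, almost independently of $\sigma_f$. The gluon energy lies 259~MeV above his. It absorbs the anomalous energy of 213~MeV and the 46~MeV lost by the quarks. The electric energy exceeds the magnetic one by about 1.6~GeV.

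For the pion, leading-order chiral perturbation theory gives $\sigma_u=\sigma_d=m_\pi/4$ and $\sigma_s=0$. We find $t_u=t_d=0.23\,m_\pi$ and $t_s=-0.03\,m_\pi$. The strange trace is non-zero although its sigma term vanishes. These numbers are illustrations, and we have not propagated the errors of the inputs.

\section{Discussions and Comments}

The anomalous terms in the mass separation have a simple origin. The projectors onto irreducible tensors have poles at $d=0$ for rank two, and at $d=1$ and $d=2$ for the square of the field strength. Minimal subtraction keeps the regular part of a Laurent series, a point of view systematized by Connes and Kreimer~\cite{CK}. The regular part samples the renormalization constants at exactly these dimensions. Since the results are operator identities, they also hold at non-zero momentum transfer, and hence for the spatial distributions of the energies.

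No further information is needed to fix the $\MS$ traces, and no less will do. Equation~(\ref{main}) can be solved for the three $Z$'s, and Eq.~(\ref{quad}) then returns $\gamma_{ns}$, $\gamma_s$ and $\gamma_{qg}$. Given $\omega$ and $\gamma_m$, the five-loop singlet traces are therefore equivalent to the two missing numbers in Eq.~(\ref{num}). Similarly, Eq.~(\ref{EB}) holds to all orders, although we have evaluated it only with the one-loop $\gamma_W$.

Our formulas do not make the separate traces observable. The completeness statement of Section~II.B shows the opposite: requiring minimal subtraction places no restriction at all on the chiral-limit quark trace until $c(\eps)$ is chosen. This extends the one-loop conclusion of Ref.~\cite{Yang} to all orders. What the formulas provide is the exact conversion between conventions. A lattice determination of the $\MS$ tensors, such as that of Ref.~\cite{Bollweg}, can use Eq.~(\ref{tf}) as a test for each flavor separately. The non-singlet relation $t_f-t_{f'}=Z_{ns}(2)(\sigma_f-\sigma_{f'})$ is the simplest of these tests, since it involves no gluon operator.

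\end{document}
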